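\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\p}{\partial}
\newcommand{\uu}{\mathbf u}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title[Two-time unique continuation for water waves]{Two-time unique continuation for gravity water waves of finite depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic at infinity unique continuation principle for the full gravity water wave system of depth $h$, in two and three dimensions. Consider two smooth solutions, one of which has initial data decaying exponentially as $x_1\to+\infty$. If at two different times their difference decays like $\exp(-ce^{\gamma x_1})$ with $\gamma>\pi/(2h)$, then they are identical. In particular, no nonzero wave is at rest on a half-space at two different times. There is no smallness assumption. For a single solution the equations are needed only on a half-space, and a surface pressure with the same decay is allowed. In that setting the exponent $\pi/(2h)$ cannot be lowered. The proofs combine the faster decay of the nonlinear terms with a weighted linear estimate that is uniform across the poles of the dispersion relation.
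\end{abstract}

\maketitle

\section{Introduction}

We study the gravity water wave system over a flat bottom,
\begin{equation}\label{WW}
\left\{\begin{aligned}
&\Delta_{x,y}\phi=0, && -h<y<\eta(x,t),\\
&\p_y\phi=0, && y=-h,\\
&\p_t\eta=\p_y\phi-\nabla\eta\cdot\nabla\phi, && y=\eta(x,t),\\
&\p_t\phi+\tfrac12|\nabla_{x,y}\phi|^2+g\eta+P=0, && y=\eta(x,t).
\end{aligned}\right.
\end{equation}
Here $x=(x_1,x')\in\R^d$ with $d\in\{1,2\}$, $t\in[0,T]$, $\nabla=\nabla_x$, and $g,h>0$. The unknowns are the elevation $\eta$ of the free surface and the velocity potential $\phi$. The function $P(x,t)$ is an external pressure, which is zero for free waves. Following Zakharov \cite{Zakharov} and Craig and Sulem \cite{CraigSulem}, we describe the state of the fluid at time $t$ by
\[
\uu(t)=(\eta(\cdot,t),\psi(\cdot,t)),\qquad \psi(x,t)=\phi(x,\eta(x,t),t).
\]
The system is nonlocal and dispersive, with dispersion relation $\omega^2=g|\xi|\tanh(h|\xi|)$. The Korteweg--de Vries (KdV) and Camassa--Holm equations are among its long wave approximations. For $d=1$ it has exponentially decaying solitary waves \cite{AmickToland,CraigSternberg}.

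For the Cauchy problem with $P=0$ we refer to \cite{Wu,Lannes,ABZ}. We use the following result of Lannes \cite{Lannes}. If $s$ is large, $\eta_0\in H^{s+1}(\R^d)$, $\nabla\psi_0\in H^s(\R^d)$ and $\inf(h+\eta_0)>0$, then on a short time interval there is a unique solution with these data such that $(\eta,\psi-\psi_0)$ is $C^1$ in time with values in $H^s\times H^s$. In particular, a wave can have a compactly supported state at one instant.

Our subject is the following question: \emph{if the states of two water waves agree near spatial infinity at two different times, exactly or up to a rapidly decaying error, must the waves be equal?} In the terminology of Linares and Ponce \cite{LinaresPonce}, this asks for an asymptotic at infinity unique continuation principle.

For local models such principles are well established. Zhang \cite{Zhang} proved that a solution of KdV which vanishes on a half-line at two times is zero. Kenig, Ponce and Vega \cite{KPV02} extended this to generalized KdV equations, and Escauriaza, Kenig, Ponce and Vega \cite{EKPV} treated the difference of two solutions. See also Bourgain \cite{Bourgain} for solutions that are compactly supported during a time interval.

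Less is available for nonlocal models. The principles for the Camassa--Holm equation \cite{HMPZ}, and for the Benjamin--Ono and fractional KdV equations \cite{Iorio,FonsecaPonce,FLP,CunhaRiano,FLMPRR}, compare a solution with zero. Those in the second group use three times or an additional moment condition. The survey \cite{LinaresPonce} raises the two-solution problem for several nonlocal models and points out that the Carleman estimates used for KdV do not extend to them.

For \eqref{WW} itself, the known principle is the local one: a wave that is at rest on an open set during a whole time interval is zero. See Kirkeby \cite{Kirkeby}, who attributes the first proof to Kenig, Ponce and Vega \cite{KPV20}. That argument needs $\p_t\eta$ as well as $\uu$, so that both Cauchy data of the harmonic function $\phi$ vanish. To our knowledge no two-time result was known for \eqref{WW}, not even that a free wave with compactly supported state at two times is zero.

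We answer the question affirmatively. Our starting point is the scheme used by Cunha and Ria\~no \cite{CunhaRiano} for the fractional KdV equation. There the nonlinear term decays faster than the solution, so a weighted estimate for the linear flow can be iterated on the size of the weight. Decay at two times then forces a cancellation at the singularity of the symbol. For water waves the singularities are the infinitely many complex poles of $|\xi|\tanh(h|\xi|)$, and the weights are exponential. We show that the iteration can be carried past all of these poles.

\subsection{Main results}

Let $\Hh_R=\{x\in\R^d:x_1>R\}$, and let $\mathcal O$ be either $\Hh_0$ or $\R^d$. A \emph{regular solution over $\mathcal O$} is a solution of \eqref{WW} for $x\in\mathcal O$ such that
\[
\eta,P\in H^\infty(\mathcal O\times(0,T)),\qquad \inf(h+\eta)>0,
\]
and $\nabla_{x,y,t}\phi$ belongs to $H^\infty$ of the space-time fluid region. When $\mathcal O=\Hh_0$, no condition is imposed at $x_1=0$. We set
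\begin{equation}\label{flat}
U=(\eta,\Phi),\qquad \Phi(x,z,t)=\phi\big(x,z+(1+z/h)\eta(x,t),t\big),\quad -h<z<0.
\end{equation}

For a function $F$ of $x$ and possibly of other variables, $\|F\|_R$ is its $L^2$ norm, in all its variables, on the part of its domain where $x_1>R$. Given $0<\lambda\le\infty$ and $\gamma>0$, we write
\begin{align*}
F\in\E_\lambda\quad&\text{if}\quad \|F\|_R\le C_\mu e^{-\mu R}\ \text{ for all }R\ge0\text{ and all }\mu<\lambda,\\
F\in\D_\gamma\quad&\text{if}\quad \|F\|_R\le C\exp(-ce^{\gamma R})\ \text{ for all }R\ge0\text{ and some }c,C>0.
\end{align*}
Thus $\D_\gamma\subset\E_\infty$, and $\D_\gamma$ contains every $L^2$ function that vanishes on some $\Hh_R$. We begin with persistence of decay.

\begin{theorem}\label{persist}
Let $U,U_1,U_2$ be regular solutions over $\Hh_0$.
\begin{itemize}
\item[(i)] Let $0<\lambda\le\pi/(2h)$. If $\uu(0),P\in\E_\lambda$, then $U\in\E_\lambda$.
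\item[(ii)] Let $\gamma>0$. If $\uu(0),\uu(T),P\in\D_\gamma$, then $U\in\D_\gamma$.
\item[(iii)] Let $0<\lambda\le\infty$. Assume that $P_1=P_2=0$ and that $\uu_1(0)\in\E_\epsilon$ for some $\epsilon>0$. If $\uu_1(t)-\uu_2(t)\in\E_\lambda$ for $t=0$ and $t=T$, then $U_1-U_2\in\E_\lambda$.
\end{itemize}
\end{theorem}

Theorem \ref{persist} is deduced from estimates for the linearized system. With $g=h=1$ and $\psi=\Phi|_{z=0}$, this system is
\begin{equation}\label{L}
\Delta_{x,z}\Phi=f_0,\quad \p_z\Phi|_{z=-1}=0,\quad \p_t\eta-\p_z\Phi|_{z=0}=f_1,\quad \p_t\psi+\eta=f_2.
\end{equation}
We write $f=(f_0,f_1,f_2)$ and $Jv(t)=\int_0^t(t-\tau)v(\tau)\,d\tau$.

\begin{lemma}\label{linear}
Let $U=(\eta,\Phi)\in H^\infty$ solve \eqref{L} for $x\in\R^d$, $-1<z<0$, $0<t<T$. Assume that $U$ vanishes for $x_1\le0$.
\begin{itemize}
\item[(i)] Let $0\le\lambda<\pi/2$, $R\ge0$ and $w_R=\min\{e^{\lambda x_1},e^{\lambda R}\}$. Then
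\[
\|w_RJU\|_{L^2}\le C_{\lambda,T}\big(\|w_R\uu(0)\|_{L^2}+\|w_Rf\|_{L^2}\big).
\]
\item[(ii)] For every $\lambda\ge0$,
\[
\|e^{\lambda x_1}JU\|_{L^2}\le C_T\Big(\|e^{\lambda x_1}\uu(0)\|_{L^2}+\|e^{\lambda x_1}\uu(T)\|_{L^2}+\sum_{j=0}^2\|e^{\lambda x_1}\p_t^jf\|_{L^2}\Big).
\]
The constant does not depend on $\lambda$, and the left side is not assumed to be finite.
\end{itemize}
\end{lemma}

Part (ii) controls the potential inside the fluid and not only its trace. This is what leads to our main result.

\begin{theorem}\label{two}
Let $\gamma>\pi/(2h)$, and let $(\eta_1,\phi_1)$, $(\eta_2,\phi_2)$ be regular solutions over $\R^d$ with $P=0$. Assume that $\uu_1(0)\in\E_\epsilon$ for some $\epsilon>0$. If
\[
\uu_1(0)-\uu_2(0)\in\D_\gamma\qquad\text{and}\qquad \uu_1(T)-\uu_2(T)\in\E_\infty,
\]
then the two solutions coincide on $[0,T]$.
\end{theorem}

For a single solution, the equations are needed only on a half-space and a pressure is allowed.

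\begin{theorem}\label{one}
Let $\gamma>\pi/(2h)$, and let $(\eta,\phi)$ be a regular solution over $\Hh_0$ or $\R^d$. If $\uu(0),\uu(T),P\in\D_\gamma$, then $\phi\equiv0$, and $\eta=-P/g$ does not depend on time.
\end{theorem}

\begin{corollary}\label{rest}
Let $(\eta,\phi)$ be a regular solution over $\Hh_0$ or $\R^d$, with $P=0$ on $\Hh_R\times(0,T)$ for some $R\ge0$. Suppose that $\eta=0$ and $\nabla\psi=0$ on $\Hh_R$ at $t=0$ and at $t=T$. Then $\nabla_{x,y}\phi\equiv0$. If $P\equiv0$, then also $\eta\equiv0$.
\end{corollary}

The number $\pi/(2h)$ is optimal in Theorem \ref{persist} (i), and it cannot be lowered in Theorem \ref{one}.

\begin{proposition}\label{sharp}
\begin{itemize}
\item[(i)] Consider a regular solution over $\R^d$ with $P=0$, $\eta(0)=0$ and $\psi(0)\in C_c^\infty(\R^d)$ nonnegative and nonzero. Then $\uu(t)\notin\E_\lambda$ for all $t\in(0,T]$ and all $\lambda>\pi/(2h)$.
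\item[(ii)] For $0<\gamma<\pi/(2h)$ there is a regular solution over $\R^d$ with $\uu(0)=\uu(T)=0$, $P\in\D_\gamma$ and $\nabla_{x,y}\phi\not\equiv0$.
\end{itemize}
\end{proposition}

\noindent{\bf Remarks.} (a) The waves may have any amplitude, and the decay hypotheses concern one horizontal direction only. In Theorem \ref{two} the first solution may be a smooth, exponentially decaying solitary wave. Hence a nonzero compactly supported perturbation of such a wave is not compactly supported at any later time.

\smallskip
(b) The iteration on the weight is adapted from \cite[Section 4]{CunhaRiano}. Two-time estimates that are uniform in the weight $e^{\lambda x_1}$, obtained by integrating each frequency in its stable time direction, are due to Kenig, Ponce and Vega \cite{KPV03} for the Schr\"odinger equation. The new point in Lemma \ref{linear} is the treatment of the poles. The linear flow has essential singularities there, and for $d=2$ no weight with $\lambda>\pi/2$ avoids them. The proof of Theorem \ref{two} also uses two classical tools: the convexification of a linear Carleman weight, and the maximum principle for the pressure, as in \cite{Wu,Lannes}.

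\smallskip
(c) Corollary \ref{rest} over $\Hh_0$ assumes nothing about the region $x_1<0$, which may contain wave makers, bodies or a beach. So no device placed there can set a resting half-infinite channel in regular motion and bring it back to rest in finite time. For positive controllability results for periodic waves with surface tension, see \cite{ABH}.

\smallskip
(d) Finite depth is essential to the argument. In infinite depth the linearized system is $\p_t\eta=|D|\psi$, $\p_t\psi+g\eta+P=0$. Given $q\in C_c^\infty(\R^d\times(0,T))$, put $v=(\p_t^2-g|D|)q$. Then
\[
\psi=\p_tv,\qquad \eta=|D|v,\qquad P=-(\p_t^4+g^2\Delta)q
\]
is a solution that goes from rest to rest under a compactly supported pressure.

\smallskip
(e) The example in Proposition \ref{sharp} (ii) uses a nonzero pressure. We do not know whether the double exponential rate is optimal for free waves. We do not treat surface tension or solutions of low regularity.

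\subsection*{Organization of the paper}
Section \ref{prelim} collects the properties of the decay classes, the nonlinear estimate and two elliptic lemmas. Lemma \ref{linear} is proved in Section \ref{seclin} and Theorem \ref{persist} in Section \ref{secpers}. The remaining results are proved in Section \ref{secucp}.

\section{Notation and preliminaries}\label{prelim}

After rescaling space and time, we take $g=h=1$. We write $a\lesssim b$ for $a\le Cb$. Constants may depend on $T$ and on the solutions under study, but not on $R$. The Fourier transform is $\widehat F(\xi)=\int e^{-ix\cdot\xi}F(x)\,dx$. When $d=1$, the variables $x'$ and $\xi'$ are absent.

\subsection{The decay classes}

Let $F\in H^\infty$ be defined on $\Hh_0$, or on the product of $\Hh_0$ with bounded intervals. The regions $\{x_1>R\}$ are translates of one Lipschitz domain. Therefore Sobolev interpolation gives, for every $N$ and every $\theta\in(0,1)$,
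\begin{equation}\label{interp}
\|F\|_{H^N(x_1>R)}\le C_{N,\theta,F}\|F\|_R^{1-\theta},\qquad R\ge0.
\end{equation}
Consequently, if such an $F$ belongs to $\E_\lambda$ or $\D_\gamma$, then so do its derivatives and its traces at fixed $z$ or $t$. The corresponding pointwise bounds hold as well. By the change of variables \eqref{flat}, the same is true on a fluid domain. Since $F=\p_t^2JF$, we may replace $\|F\|_R$ by $\|JF\|_R$ in \eqref{interp}. Hence $F$ belongs to one of these classes whenever $JF$ does. We use these facts without further comment.

Summing over unit intervals in $x_1$ shows that $F\in\E_\lambda$ if and only if $\|e^{\mu x_1}F\|_0<\infty$ for all $\mu<\lambda$. The analogue for $\D_\gamma$ is as follows.

\begin{lemma}\label{Dchar}
If $F\in\D_\gamma$, there is $C_0\ge1$ such that
\begin{equation}\label{Dbound}
\|e^{\lambda x_1}F\|_0\le(C_0\lambda)^{\lambda/\gamma}
\end{equation}
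for all $\lambda\ge1$. Conversely, if \eqref{Dbound} holds along a positive sequence $\lambda_j\uparrow\infty$ with $\lambda_{j+1}\le2\lambda_j$, then $F\in\D_\gamma$.
\end{lemma}

\begin{proof}
For the first statement, sum over unit intervals and use
\[
\lambda R-\tfrac c2e^{\gamma R}\le\tfrac\lambda\gamma\log\tfrac{2\lambda}{c\gamma}.
\]
For the second, let $R$ be large and take the largest $j$ with $C_0\lambda_j\le e^{\gamma R-1}$. Then $\lambda_j\gtrsim e^{\gamma R}$ and $\|F\|_R\le(C_0\lambda_je^{-\gamma R})^{\lambda_j/\gamma}\le e^{-\lambda_j/\gamma}$.
\end{proof}

\subsection{The nonlinear terms}

Consider a regular solution with $\psi(0)\in L^2(\Hh_0)$. Integrating $\p_t\psi$ and $\p_z\Phi$ shows that $\Phi\in L^2$ over $\Hh_0$. Hence $U\in H^\infty$ there. Under \eqref{flat}, the derivatives transform as
\begin{equation}\label{chain}
\p_y\mapsto\frac{\p_z}{1+\eta},\qquad \p_\alpha\mapsto\p_\alpha-\frac{(1+z)\p_\alpha\eta}{1+\eta}\,\p_z\quad(\alpha=x_j\text{ or }t).
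\end{equation}
Thus $U$ solves \eqref{L} over $\Hh_0$ with right-hand side $(F_0,F_1,F_2-P)$. Here $F_0$ is a linear combination of first and second derivatives of $\Phi$. Its coefficients are smooth functions of $(z,\eta,\nabla\eta,\nabla^2\eta)$ that vanish when the last three arguments do. With $B=(1+\eta)^{-1}\p_z\Phi|_{z=0}$, the other two terms are
\[
F_1=(|\nabla\eta|^2-\eta)B-\nabla\eta\cdot\nabla\psi,\qquad F_2=\tfrac12(1+|\nabla\eta|^2)B^2-\tfrac12|\nabla\psi|^2.
\]
We write $F(U)=(F_0,F_1,F_2)$.

\begin{lemma}\label{nonlin}
For two such solutions, every $N$ and every $\theta\in(0,1)$,
\begin{equation}\label{diffest}
\|F(U_1)-F(U_2)\|_{H^N(x_1>R)}\lesssim\big(\|U_1\|_R+\|U_2\|_R\big)^{1-\theta}\|U_1-U_2\|_R^{1-\theta}.
\end{equation}
In particular,
\begin{equation}\label{quad}
\|F(U)\|_{H^2(x_1>R)}\lesssim\|JU\|_R^{7/4}.
\end{equation}
\end{lemma}

\begin{proof}
Each $F_i$ is a smooth function of $z$ and of the derivatives of $U$ of order at most two, and it vanishes to second order when these derivatives are zero. They stay in a compact convex set that contains zero and on which $1+\eta>0$. By the mean value theorem and the chain rule, every derivative of $F(U_1)-F(U_2)$ of order at most $N$ is bounded pointwise by
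\[
C\sum_{|\alpha|\le N+2}\big(|\p^\alpha U_1|+|\p^\alpha U_2|\big)\sum_{|\alpha|\le N+2}|\p^\alpha(U_1-U_2)|,
\]
evaluated at $z=0$ in the case of $F_1$ and $F_2$. Estimate the first factor in $L^\infty$ and the second in $L^2$. The Sobolev and trace inequalities and \eqref{interp} give \eqref{diffest}. For \eqref{quad}, take $U_2=0$ and $\theta$ small, and use $\|U\|_R\lesssim\|JU\|_R^{1-\theta}$.
\end{proof}

\subsection{Two elliptic lemmas}

The first lemma is a classical statement of Phragm\'en--Lindel\"of type. We include the proof.

\begin{lemma}\label{slab}
Let $v$ be harmonic in $\Hh_R\times(-1,\ell-1)$ and smooth up to $y=-1$, with $\p_yv=0$ there. If $|v|\le C\exp(-ce^{\gamma x_1})$ and $\gamma\ell>\pi/2$, then $v\equiv0$.
\end{lemma}

\begin{proof}
Reflect $v$ evenly across $y=-1$, and fix $\pi/(2\gamma)<\ell'<r<\ell$. For $a=(x,-1)$ with $x_1\ge R_1:=R+\ell$, Poisson's formula reads
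\[
v(a+\tau e_1)=c_{d,r}\int_{|\sigma|=r}\frac{r^2-\tau^2}{(r^2-2\tau\sigma_1+\tau^2)^{(d+1)/2}}\,v(a+\sigma)\,dS(\sigma).
\]
Both roots of the quadratic polynomial have modulus $r$, so the right side is holomorphic for $|\tau|<r$. Hence, for fixed $x'$, the function $v(\cdot,x',-1)$ has a holomorphic extension $V$ to the half-strip $\Re\zeta\ge R_1$, $|\Im\zeta|\le\ell'$. It satisfies $|V(\zeta)|\le C'\exp(-c'e^{\gamma\Re\zeta})$.

Let $\nu=\pi/(2\ell')<\gamma$ and $n>0$. The function $V(\zeta)\exp(ne^{\nu\zeta})$ tends to zero at infinity and is bounded by $C'$ on the horizontal sides. By the maximum principle,
\[
|V(x_1)|\le C'\exp\big(n(e^{\nu R_1}-e^{\nu x_1})\big),\qquad x_1>R_1.
\]
Letting $n\to\infty$ gives $V=0$. So both Cauchy data of $v$ vanish on an open part of the plane $y=-1$, and $v\equiv0$ by analyticity.
\end{proof}

\begin{lemma}\label{carleman}
Let $\eta\in H^\infty(\Hh_0)\cap\E_\epsilon$ for some $\epsilon>0$, with $\inf(1+\eta)>0$, and let $\Omega=\{x_1>0,\,-1<y<\eta(x)\}$. Let $v\in H^\infty(\Omega)\cap\E_\infty$ be real valued, with $v=0$ on $y=\eta$ and $\p_yv=0$ on $y=-1$. If $\Delta_{x,y}v\in\D_\gamma$, then $v\in\D_\gamma$.
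\end{lemma}

\begin{proof}
In this proof $\nabla$ and $\Delta$ act in $(x,y)$. Fix $0<\delta<\epsilon/2$ and define
\[
s=x_1+\frac{(1+y)^2(y-\eta)}{(1+\eta)^2}\,\frac{\p_{x_1}\eta}{1+|\nabla_x\eta|^2},\qquad \varphi=s+e^{-\delta s},\qquad \rho=e^{-\delta x_1}.
\]
We have $\nabla s\cdot(-\nabla_x\eta,1)=0$ on $y=\eta$, and $\p_ys=0$ on $y=-1$. Thus $X=\nabla\varphi$ is tangent to the surface and to the bottom. The function $s-x_1$ and its derivatives are $O(\rho^2)$, so
\[
\nabla^2\varphi=\delta^2e^{-\delta s}\,\nabla s\otimes\nabla s+O(\rho^2).
\]
For $x_1\ge R$ with $R$ large, it follows that
\begin{equation}\label{hess}
\nabla^2\varphi\ge-C\rho^2,\qquad \nabla^2\varphi(X,X)\ge\tfrac12\delta^2\rho,\qquad |\nabla\Delta\varphi|\le C\rho.
\end{equation}
Multiplication by a cutoff in $x_1$ preserves the hypotheses. We may therefore assume that $v=0$ for $x_1\le R$, where $R$ is chosen below.

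For $\lambda\ge1$ let $w=e^{\lambda\varphi}v$. This function satisfies the same boundary conditions as $v$, and it lies in $H^\infty$ because $v\in\E_\infty$. We have $e^{\lambda\varphi}\Delta v=Sw+Aw$, where
\[
S=\Delta+\lambda^2|X|^2,\qquad A=-\lambda(2X\cdot\nabla+\Delta\varphi).
\]
Integration by parts gives
\[
\langle Sw,Aw\rangle=2\lambda\int\nabla^2\varphi(\nabla w,\nabla w)+2\lambda^3\int\nabla^2\varphi(X,X)w^2+\lambda\int w\,\nabla\Delta\varphi\cdot\nabla w.
\]
Indeed, each boundary term contains one of the factors $X\cdot n$, $w\,\p_nw$ or $(X\cdot\nabla w)\p_nw$, and these vanish on the surface and on the bottom. Pairing $Sw$ with $\rho w$ gives
\[
\int\rho|\nabla w|^2\lesssim\lambda^2\int\rho w^2+\lambda^{-2}\|Sw\|_{L^2}^2.
\]
Combining the last two displays with \eqref{hess}, we obtain
\begin{align*}
\langle Sw,Aw\rangle&\ge(\delta^2\lambda^3-C\lambda^2)\int\rho w^2-C(1+\lambda e^{-\delta R})\int\rho|\nabla w|^2\\
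&\ge\big(\delta^2-Ce^{-\delta R}-C\lambda^{-1}\big)\lambda^3\int\rho w^2-C\lambda^{-1}\|Sw\|_{L^2}^2,
\end{align*}
with $C$ independent of $v$, $R$ and $\lambda$. Fix $R$ so that $Ce^{-\delta R}\le\delta^2/2$. Since $\|Sw+Aw\|_{L^2}^2\ge\|Sw\|_{L^2}^2+2\langle Sw,Aw\rangle$, for all large $\lambda$ we get
\[
\|\rho^{1/2}e^{\lambda\varphi}v\|_{L^2}\le\|e^{\lambda\varphi}\Delta v\|_{L^2}.
\]
As $\varphi-x_1$ is bounded, Lemma \ref{Dchar} shows that $\rho^{1/2}v\in\D_\gamma$. Hence $v\in\D_\gamma$.
\end{proof}

\section{Proof of Lemma \ref{linear}}\label{seclin}

Let $\xi=(\zeta,\xi')\in\mathbb C\times\R^{d-1}$. Choose $\kappa=\kappa_1+i\kappa_2$ with $\kappa^2=\zeta^2+|\xi'|^2$ and $\kappa_1\ge0$, and put $m=\kappa\tanh\kappa$. Recall that
\begin{equation}\label{cosh}
|\cosh\kappa|^2=\sinh^2\kappa_1+\cos^2\kappa_2.
\end{equation}
When $\cosh\kappa\ne0$, the Fourier transform of \eqref{L} is equivalent to
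\begin{gather}
\widehat\Phi(z)=\frac{\cosh\kappa(1+z)}{\cosh\kappa}\,\widehat\psi+\int_{-1}^0\Gamma(z,s)\widehat f_0(s)\,ds,\label{green}\\
\p_t\widehat\eta=m\widehat\psi+\widehat f_1+q,\qquad \p_t\widehat\psi=-\widehat\eta+\widehat f_2,\label{ode}
\end{gather}
where
\[
\Gamma(z,s)=\frac{\cosh\big(\kappa(1+\min\{z,s\})\big)\sinh\big(\kappa\max\{z,s\}\big)}{\kappa\cosh\kappa},\qquad
q=\int_{-1}^0\frac{\cosh\kappa(1+s)}{\cosh\kappa}\,\widehat f_0(s)\,ds.
\]
The kernels satisfy
\begin{equation}\label{kernels}
\Big|\frac{\cosh\kappa(1+z)}{\cosh\kappa}\Big|\le\frac{e^{\kappa_1}}{|\cosh\kappa|},\qquad|\Gamma(z,s)|\le\frac{e^{\kappa_1}}{|\cosh\kappa|}.
\end{equation}
The second equation in \eqref{ode} also gives
\begin{equation}\label{Jeta}
J\widehat\eta(t)=t\widehat\psi(0)-\int_0^t\widehat\psi\,d\tau+J\widehat f_2(t).
\end{equation}
Solving \eqref{green}--\eqref{ode} forward from $t=0$ defines a linear map
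\[
\mathcal M(\xi):\big(\widehat\uu(0),\widehat f\,\big)\longmapsto J\widehat U.
\]
Here functions of $t$ or of $(z,t)$ are measured in $L^2$. All the coefficients are even in $\kappa$. Thus, for fixed $\xi'$, the map $\mathcal M$ is holomorphic in $\zeta$ outside the discrete set $Z=\{\zeta:\cosh\kappa=0\}$.

\begin{proof}[Proof of Lemma \ref{linear} (i)]
Let $|\Im\zeta|\le\lambda<\pi/2$. Then
\[
2\kappa_2^2=|\kappa^2|-\Re\kappa^2\le|\zeta|^2-\Re\zeta^2\le2\lambda^2.
\]
By \eqref{cosh}, $|\cosh\kappa|\ge c_\lambda e^{\kappa_1}$, so the kernels in \eqref{kernels} are bounded. Moreover,
\[
m=\kappa-\frac{\kappa e^{-\kappa}}{\cosh\kappa}=\kappa_1+O(1).
\]
If $\omega^2=m$, it follows that $2(\Im\omega)^2=|m|-\Re m=O(1)$. Hence $\cos\omega t$ and $\omega^{-1}\sin\omega t$ are bounded for $t\in[0,T]$. Now
\[
\widehat\psi(t)=\cos(\omega t)\widehat\psi(0)-\frac{\sin\omega t}{\omega}\widehat\eta(0)+\int_0^t\Big(\cos\omega(t-\tau)\,\widehat f_2-\frac{\sin\omega(t-\tau)}{\omega}(\widehat f_1+q)\Big)d\tau.
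\]
Together with \eqref{green} and \eqref{Jeta}, this shows that $\mathcal M$ is uniformly bounded for $|\Im\zeta|\le\lambda$ and $\xi'\in\R^{d-1}$.

Split $G=(\uu(0),f)$ as $G_-+G_+$, where $G_-$ is supported in $0\le x_1\le R$ and $G_+$ in $x_1\ge R$. Then $JU=\mathcal M(D)G_-+\mathcal M(D)G_+$. The Paley--Wiener and Plancherel theorems give
\[
\|e^{\lambda x_1}\mathcal M(D)G_-\|_{L^2}\lesssim\|e^{\lambda x_1}G_-\|_{L^2},\qquad e^{\lambda R}\|\mathcal M(D)G_+\|_{L^2}\lesssim e^{\lambda R}\|G_+\|_{L^2}.
\]
Both right sides are at most $\|w_RG\|_{L^2}$, and the estimate follows.
\end{proof}

For part (ii) we need an elementary fact.

\begin{claim}\label{odeclaim}
If $m\in\mathbb C$ and $v''+mv=r$ on $[0,T]$, then
\[
\sup_{[0,T]}|v|\le C_T\big(|v(0)|+|v'(0)|+|v(T)|+|v'(T)|+\|r\|_{L^1}\big),
\]
with $C_T$ independent of $m$.
\end{claim}

\begin{proof}
For $|m|\le1$ use Gronwall's inequality. Otherwise let $\omega^2=m$ and $v_\pm=v\pm v'/(i\omega)$, so that $v_\pm'=\pm i\omega v_\pm\pm r/(i\omega)$. Integrate this equation forward from $0$ if $\Re(\pm i\omega)\le0$, and backward from $T$ otherwise. In both cases the exponential factor has modulus at most one. Since $|\omega|\ge1$ and $2v=v_++v_-$, the claim follows.
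\end{proof}

\begin{proof}[Proof of Lemma \ref{linear} (ii)]
Assume that the right side is finite, and fix $\xi'$ outside a null set. All functions are supported in $x_1\ge0$. Hence $\widehat U$ is holomorphic for $\Im\zeta<0$, while $\widehat\uu(0)$, $\widehat\uu(T)$ and $\p_t^j\widehat f$, $j\le2$, are holomorphic for $\Im\zeta<\lambda$.

Extend $\widehat U$ holomorphically to the connected set $\{\Im\zeta<\lambda\}\setminus Z$ by solving \eqref{green}--\eqref{ode} from $t=0$. By the identity theorem, the value of $(\widehat\eta,\widehat\psi)$ at $t=T$ is still $\widehat\uu(T)$. We will show that on this set
\begin{equation}\label{pointwise}
\|J\widehat U(\xi)\|_{L^2}\le C_TK(\xi),\qquad K:=|\widehat\uu(0)|+|\widehat\uu(T)|+\sum_{j=0}^2\|\p_t^j\widehat f\|_{L^2}.
\end{equation}
By \eqref{Jeta}, it suffices to bound $\widehat\psi$ and $J\widehat\Phi$. By \eqref{ode}, both $\widehat\psi$ and $\p_t\widehat\psi$ are $O(K)$ at $t=0$ and $t=T$.

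\smallskip
\noindent\underline{Case (a): $|\cosh\kappa|\ge\frac12$.} By \eqref{cosh},
\[
e^{\kappa_1}\le2\sinh\kappa_1+1\le4|\cosh\kappa|.
\]
So the kernels in \eqref{kernels} are bounded by $4$. Claim \ref{odeclaim}, applied to
\[
\p_t^2\widehat\psi+m\widehat\psi=\p_t\widehat f_2-\widehat f_1-q,
\]
gives $|\widehat\psi|\lesssim K$. Then \eqref{green} gives $\|\widehat\Phi\|_{L^2}\lesssim K$.

\smallskip
\noindent\underline{Case (b): $0<|\cosh\kappa|<\frac12$.} Now \eqref{cosh} gives $\kappa_1<1$ and $|\kappa|>1$. Also $|\sinh\kappa|^2=|\cosh^2\kappa-1|\ge3/4$. We solve the equation in $z$ starting from the bottom:
\[
\widehat\Phi(z)=\beta\cosh\kappa(1+z)+I(z),\qquad I(z)=\int_{-1}^z\frac{\sinh\kappa(z-s)}{\kappa}\,\widehat f_0(s)\,ds,
\]
where $\beta=\widehat\Phi|_{z=-1}$. The functions $\p_zI$ and $\p_t^jI$, $j\le2$, are $O(K)$ in $L^2(0,T)$, uniformly in $z$.

Set $v=\beta\cosh\kappa=\widehat\psi-I|_{z=0}$. Then $\p_z\widehat\Phi=mv+\p_zI$ at $z=0$, and therefore
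\[
\p_t^2v+mv=r:=\p_t\widehat f_2-\widehat f_1-(\p_zI+\p_t^2I)|_{z=0}.
\]
We have $\|r\|_{L^2}\lesssim K$, and $v$, $\p_tv$ are $O(K)$ at $t=0$ and $t=T$. Claim \ref{odeclaim} gives $|v|\lesssim K$, hence $|\widehat\psi|\lesssim K$. To estimate $\beta$ without dividing by $\cosh\kappa$, we apply $J$ to the equation for $v$:
\[
(\kappa\sinh\kappa)\,J\beta=mJv=Jr-v+v(0)+t\,\p_tv(0).
\]
Since $|\kappa\sinh\kappa|\ge\sqrt3/2$, we get $|J\beta|\lesssim K$. Thus $\|J\widehat\Phi\|_{L^2}\lesssim K$, and \eqref{pointwise} is proved.

\smallskip
The function $K$ is locally bounded for $\Im\zeta<\lambda$. So the singularities of $J\widehat U$ at the points of $Z$ are removable. By \eqref{pointwise} and the support condition, for every $\mu<\lambda$,
\[
\int_\R\|J\widehat U(\xi_1+i\mu,\xi')\|_{L^2}^2\,d\xi_1\le C_T\int_\R K(\xi_1+i\lambda,\xi')^2\,d\xi_1.
\]
Hence $J\widehat U(\cdot,\xi')$ belongs to the Hardy space of the half-plane $\Im\zeta<\lambda$. The Paley--Wiener theorem and an integration in $\xi'$ finish the proof.
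\end{proof}

\section{Persistence in weighted spaces}\label{secpers}

Fix a smooth function $\chi(x_1)$ that equals $0$ for $x_1\le1/2$ and $1$ for $x_1\ge1$. If $U$ is a regular solution with $\psi(0)\in L^2(\Hh_0)$, then $\chi U$ satisfies the hypotheses of Lemma \ref{linear} with
\begin{equation}\label{cutoff}
f=\chi F(U)+\big([\Delta,\chi]\Phi,\,0,\,-\chi P\big).
\end{equation}
The commutator is supported in $x_1\le1$. We put $E(R)=\|JU\|_R$, which decreases to zero as $R\to\infty$.

\begin{proof}[Proof of Theorem \ref{persist} (i)]
We first obtain some exponential decay. Let $\mu=\lambda/2$ and $R\ge1$. Apply Lemma \ref{linear} (i) to $\chi U$ with the weight $\min\{e^{\mu x_1},e^{5\mu R/4}\}$.

The data and the pressure contribute $O(1)$. The other terms in \eqref{cutoff} contribute $O(e^{\mu R})$ on $x_1<R$. By \eqref{quad}, they contribute $O(e^{5\mu R/4}E(R)^{7/4})$ on $x_1>R$. Therefore
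\[
E(5R/4)\le C_1\big(e^{-\mu R/4}+E(R)^{7/4}\big),\qquad R\ge1,
\]
for some $C_1\ge1$. Choose $R_0\ge1$ so large that $a=\max\{E(R_0),e^{-\mu R_0/7}\}$ satisfies $2C_1a^{1/2}\le1$. Let
\[
R_j=(5/4)^jR_0,\qquad a_j=a^{(5/4)^j}.
\]
Then $e^{-\mu R_j/4}\le a_j^{7/4}$. So $E(R_j)\le a_j$ implies $E(R_{j+1})\le2C_1a_j^{7/4}\le a_{j+1}$. By induction and monotonicity, $E(R)\le a^{4R/(5R_0)}$ for $R\ge R_0$. Thus $U\in\E_\epsilon$ for some $\epsilon>0$.

Whenever $U\in\E_\epsilon$, Lemma \ref{nonlin} gives $F(U)\in\E_{2\epsilon}$. Letting $R\to\infty$ in Lemma \ref{linear} (i) then gives $U\in\E_{\min\{2\epsilon,\lambda\}}$. Finitely many such steps prove (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{persist} (ii)]
Let $X_\lambda=\|e^{\lambda x_1}J(\chi U)\|_{L^2}$. Since $1<\pi/2$, part (i) gives $X_1\le e^{r_0}$ for some $r_0\ge1$.

Suppose that $X_\lambda\le e^{\lambda r}$ for some $\lambda,r\ge1$, and put $\Lambda=3\lambda/2$. By \eqref{quad},
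\[
N(R):=\|F(U)\|_{H^2(x_1>R)}\lesssim e^{-\frac74\lambda(R-r)},\qquad R\ge r.
\]
For $j\le2$, Fubini's theorem gives
\[
\|e^{\Lambda(x_1-r)}\p_t^jF(U)\|_0^2\le N(0)^2+2\Lambda\int_r^\infty e^{2\Lambda(R-r)}N(R)^2\,dR\le C,
\]
where $C$ does not depend on $\lambda$ or $r$. With the weight $e^{\Lambda x_1}$, the commutator in \eqref{cutoff} and its first two time derivatives have norm $O(e^{\Lambda})=O(e^{\Lambda r})$. Lemma \ref{Dchar} controls $\uu(0)$, $\uu(T)$ and $\p_t^jP$. Hence Lemma \ref{linear} (ii) yields
\[
X_\Lambda\le C_2\max\big\{e^{\Lambda r},(C_0\Lambda)^{\Lambda/\gamma}\big\},
\]
with $C_0,C_2\ge1$ independent of $\lambda$ and $r$.

Let $\lambda_j=(3/2)^j$. By induction, $X_{\lambda_j}\le e^{\lambda_jr_j}$, where
\[
r_{j+1}=\max\big\{r_j,\gamma^{-1}\log(C_0\lambda_{j+1})\big\}+\lambda_{j+1}^{-1}\log C_2.
\]
Since $\sum_{j\ge1}\lambda_j^{-1}=2$, we have $r_j\le r_0+\gamma^{-1}\log(C_0\lambda_j)+2\log C_2$. Thus $X_{\lambda_j}\le(C\lambda_j)^{\lambda_j/\gamma}$ for all $j$. Lemma \ref{Dchar} gives $JU\in\D_\gamma$, and so $U\in\D_\gamma$.
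\end{proof}

\begin{proof}[Proof of Theorem \ref{persist} (iii)]
We may assume that $\epsilon\le\min\{\lambda,\pi/2\}$. Both initial states then belong to $\E_\epsilon$, so $U_1,U_2\in\E_\epsilon$ by (i).

Suppose that $U_1-U_2\in\E_\mu$ for some finite $\mu$. Since $\theta$ in \eqref{diffest} is arbitrarily small, $F(U_1)-F(U_2)$ and its derivatives belong to $\E_{\mu+\epsilon}$. Lemma \ref{linear} (ii), applied to $\chi(U_1-U_2)$, gives
\[
U_1-U_2\in\E_{\min\{\mu+\epsilon,\lambda\}}.
\]
The result follows by iteration, starting from $\mu=\epsilon$.
\end{proof}

\section{Unique continuation principles and further results}\label{secucp}

\begin{proof}[Proof of Theorem \ref{two}]
By Theorem \ref{persist} (iii), $U_1-U_2\in\E_\infty$. The same holds at $t=0$ for all its derivatives, including those in time. From now on every function is evaluated at $t=0$. Let
\[
\Omega_j=\{(x,y):x\in\R^d,\ -1<y<\eta_j(x)\}.
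\]
The set $\Omega_1\cap\Omega_2$ is connected. For a function $u_j$ on $\Omega_j$, write $\widetilde u_j(x,z)=u_j(x,z+(1+z)\eta_j(x))$.

\begin{claim}\label{compare}
For $j=1,2$, let $u_j$ be real valued and harmonic in $\Omega_j$, of class $H^\infty$ on the part $x_1>0$, with $\p_yu_j=0$ on the bottom. If $\widetilde u_1-\widetilde u_2\in\E_\infty$ and $b:=(\widetilde u_1-\widetilde u_2)|_{z=0}\in\D_\gamma$, then $u_1=u_2$ in $\Omega_1\cap\Omega_2$.
\end{claim}

\begin{proof}[Proof of Claim \ref{compare}]
The map
\[
\Theta(x,y)=\Big(x,\ y+(1+y)\frac{\eta_2-\eta_1}{1+\eta_1}\Big)
\]
sends $\Omega_1$ onto $\Omega_2$. On $\Omega_1\cap\{x_1>0\}$ define
\[
v=u_1-u_2\circ\Theta-\frac{(1+y)^2}{(1+\eta_1)^2}\,b.
\]
In the variables $(x,z)$ this function is $\widetilde u_1-\widetilde u_2-(1+z)^2b$. Hence $v\in H^\infty\cap\E_\infty$, $v$ vanishes on the surface, and $\p_yv$ vanishes on the bottom.

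Since $u_2$ is harmonic, every term of $\Delta(u_2\circ\Theta)$ is a bounded function times $\eta_2-\eta_1$ or one of its derivatives. Therefore $\Delta v\in\D_\gamma$, and Lemma \ref{carleman} gives $v\in\D_\gamma$. We also have $|u_2-u_2\circ\Theta|\lesssim|\eta_1-\eta_2|$ on $\Omega_1\cap\Omega_2\cap\{x_1>0\}$. Consequently, on that set,
\[
|u_1-u_2|\le C\exp(-ce^{\gamma x_1}).
\]
Choose $\pi/(2\gamma)<\ell<1$. For large $R$, the slab $\Hh_R\times(-1,\ell-1)$ lies in $\Omega_1\cap\Omega_2$. Lemma \ref{slab} gives $u_1=u_2$ in the slab, and analyticity extends the equality to $\Omega_1\cap\Omega_2$.
\end{proof}

We apply the claim twice. First take $u_j=\phi_j$. Then $\widetilde u_j=\Phi_j$ and $b=\psi_1-\psi_2$, so $\phi_1=\phi_2$ in $\Omega_1\cap\Omega_2$.

Next take $u_j=\p_t\phi_j$. By \eqref{chain}, $\widetilde u_1-\widetilde u_2\in\E_\infty$. The last equation in \eqref{WW} gives
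\[
\widetilde u_j(x,0)=-\eta_j(x)-\tfrac12|\nabla_{x,y}\phi_j|^2(x,\eta_j(x)).
\]
The two velocity fields are bounded and Lipschitz, and they agree at $y=\min\{\eta_1,\eta_2\}$. Hence $|b|\lesssim|\eta_1-\eta_2|$, so $b\in\D_\gamma$. We conclude that $\p_t\phi_1=\p_t\phi_2$ in $\Omega_1\cap\Omega_2$.

It follows that the fluid pressures
\[
p_j=-\p_t\phi_j-\tfrac12|\nabla_{x,y}\phi_j|^2-y
\]
agree in $\Omega_1\cap\Omega_2$. They satisfy
\[
\Delta_{x,y}p_j=-|\nabla_{x,y}^2\phi_j|^2\le0,\qquad p_j|_{y=\eta_j}=0,\qquad \p_yp_j|_{y=-1}=-1.
\]
Also $\liminf_{|x|\to\infty}p_j\ge0$, because $p_j+y$ and $\eta_j$ tend to zero. The bottom condition excludes a minimum on $y=-1$ and shows that $p_j$ is not constant. By the strong maximum principle, $p_j>0$ in $\Omega_j$.

Suppose that $\eta_1(x)<\eta_2(x)$ for some $x$. Then $(x,\eta_1(x))\in\Omega_2$, and by continuity $p_2=p_1=0$ at this point, a contradiction. The opposite inequality is excluded in the same way. So $\eta_1=\eta_2$, and then $\psi_1=\psi_2$, on all of $\R^d$ at $t=0$.

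The set of times at which $\uu_1=\uu_2$ is closed. By the uniqueness statement of \cite{Lannes} recalled in the introduction, it contains a right neighborhood of each of its points in $[0,T)$. Hence it is all of $[0,T]$. Since the state determines the potential, the solutions coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
By Theorem \ref{persist} (ii), $|\eta|+|\phi|\le C\exp(-ce^{\gamma x_1})$ for $x_1>0$ and $t\in[0,T]$. Choose $\pi/(2\gamma)<\ell<1$. For large $R$, the slab $\Hh_R\times(-1,\ell-1)$ lies in the fluid at all times. Lemma \ref{slab} and analyticity give $\phi\equiv0$. The last two equations of \eqref{WW} now read $\p_t\eta=0$ and $\eta+P=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rest}]
Subtract a constant from $\phi$ so that $\psi(0)=0$ on $\Hh_R$. Integration in $x_1$ gives $\psi(0)\in L^2(\Hh_0)$. Since $\p_t\psi\in L^2$, we also have $\psi(T)\in L^2(\Hh_0)$. The constant value of $\psi(T)$ on $\Hh_R$ is therefore zero. Thus $\uu(0),\uu(T),P\in\D_\gamma$ for every $\gamma$, and Theorem \ref{one} applies.
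\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
(i) Suppose that $\uu(t)\in\E_\lambda$ for some $t>0$ and $\lambda>\pi/2$. Apply Theorem \ref{persist} (iii) on $[0,t]$ with $U_2=0$. It shows that the trace of $\phi$ on the bottom at time zero belongs to $\E_\lambda$.

Write $\psi_0=\psi(0)$. Since $\eta(0)=0$, the Fourier transform of this trace is $\widehat\psi_0/\cosh\kappa$. For almost every $\xi'$ it has no pole in $0<\Im\zeta<\lambda$. Hence $\widehat\psi_0$ vanishes at $\zeta=i(|\xi'|^2+\pi^2/4)^{1/2}$ for almost every small $\xi'$. By continuity,
\[
\int_{\R^d}e^{\pi x_1/2}\psi_0\,dx=0,
\]
which is impossible.

(ii) Let $b(x)=\exp(-\cosh(\gamma x_1)-x'\cdot x')$, extended to an entire function on $\mathbb C^d$. With $s=1+y$, define
\[
\Psi(x,y)=
\begin{cases}
\frac12\big(b(x+is)+b(x-is)\big), & d=1,\\[1mm]
\displaystyle\p_s\Big(\frac{s}{2\pi}\int_{|w|<1}\frac{b(x+isw)}{\sqrt{1-|w|^2}}\,dw\Big), & d=2.
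\end{cases}
\]
These are the d'Alembert and Poisson formulas for the wave equation in $(w,s)$, with data $b(x+iw)$ and zero velocity, evaluated at $w=0$. Since $\Delta_w[b(x+iw)]=-\Delta_x[b(x+iw)]$, the function $\Psi$ is harmonic. It is real and even in $s$, and it equals $b$ on the bottom.

Fix $1<\ell<\pi/(2\gamma)$. We have $\Re\cosh(\gamma(x_1+i\tau))=\cosh(\gamma x_1)\cos(\gamma\tau)$. Therefore $\Psi$ and each of its derivatives are
\[
O\big(\exp(-ce^{\gamma|x_1|}-c|x'|^2)\big)\qquad\text{for }|s|\le\ell.
\]

Take a nonzero real function $a\in C_c^\infty(0,T)$ and set $\phi=a'(t)\Psi$. The particle flow at time $t$ is the flow of the field $\nabla_{x,y}\Psi$ at time $a(t)$. If $\sup|a|$ is small, it carries the plane $y=0$ to a graph $y=\eta(x,t)$ with $\sup|\eta|<\min\{1,\ell-1\}$. The function $\eta$ and its derivatives obey the same type of bound as $\Psi$.

The first three equations of \eqref{WW} hold by construction, and we define $P$ by the fourth. This gives a regular solution with $P\in\D_\gamma$ and nonzero velocity. It vanishes for $t$ near $0$ and near $T$.
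\end{proof}

\end{document}
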